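\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\startproof}{\noindent{\bf Proof}\quad}
\newcommand{\stopproof}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\be}{{\mathbf e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{An elementary construction of\\ dissipative continuous Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choffrut, De Lellis and Sz\'ekelyhidi showed in \cite{CDS} that every smooth positive function of time is the kinetic energy of a continuous weak solution of the incompressible Euler equations on $\T^2$, extending the result of \cite{DS13} on $\T^3$.
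We give a short, self-contained proof in which the perturbations of both the velocity and the Reynolds stress are obtained by differentiating explicit trigonometric sums.
The proof is the same in all dimensions $d\geq 2$, and the solutions have zero pressure.
\end{abstract}

\tableofcontents

\bigskip
\hrule
\medskip

\section{Introduction}

Let $d\geq 2$ and $\T^d=\R^d/(2\pi\Z)^d$. This note concerns continuous weak solutions of the incompressible Euler equations
\begin{equation}\label{eq:Euler}
\partial_tv+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0 .
\end{equation}
The existence of such solutions with a prescribed energy is due to De Lellis and Sz\'ekelyhidi \cite{DS13} for $d=3$, and to Choffrut, De Lellis and Sz\'ekelyhidi \cite{CDS} for $d=2$. We will give an elementary proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $T>0$, and let $e\colon[0,T]\to\R$ be smooth and positive. Then \eqref{eq:Euler} has a distributional solution $(v,p)$, continuous on $\T^d\times[0,T]$, with
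\[
\int_{\T^d}|v|^2(x,t)\,dx=e(t)\qquad\mbox{for all }t\in[0,T].
\]
Moreover, one can take $p\equiv0$.
\end{theorem}

Solutions of class $C^1$ have constant energy. Onsager \cite{Onsager} predicted that this remains true for H\"older exponents above $\frac13$ and can fail below $\frac13$. For the first assertion see \cite{Eyink,CET}. Discontinuous solutions violating the conservation of energy were found in \cite{Scheffer,Shnirelman,DS09}, and the first continuous ones in \cite{DS13}. The full range of exponents was reached in \cite{Isett,BDSV} for $d=3$ and in \cite{GR} for $d=2$. Here we aim only at continuity and make no claim about H\"older exponents.

The proofs in \cite{DS13,CDS} superpose waves in several directions at once, and control their interaction by means of special stationary flows. The Mikado flows of \cite{DaSz} serve the same purpose when $d\geq3$. A streamlined three-dimensional construction, which does not prescribe the energy, is given in \cite[Section~5]{BV}. Isett and Vicol \cite{IV}, working on active scalar equations, observed that one can instead oscillate in one direction at a time, as Nash did in \cite{Nash}, and that this applies to the Euler equations in any dimension. Their idea was implemented by Tao and Zhang \cite{TZ} for the Boussinesq system, and by Luo and Xin \cite{LX} for the Prandtl system, in which the pressure is given. These three papers are the closest to the present one. In all the constructions just mentioned the new error is found by solving a divergence equation with an oscillatory right-hand side, and much of the work goes into estimating the solution. When the energy is prescribed, it needs an inductive estimate of its own.

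We keep the steps and stages of \cite{Nash,IV}. The leading term of our perturbation is a sum of parallel plane waves with distinct frequencies, as in \cite{TZ}, glued by a partition of unity in the velocity variable, as in \cite{DS13}. The simplification comes from inserting these waves, \emph{together with all their linear and quadratic interactions}, into a potential of the kind used in \cite[Section~3]{DS09} to construct bounded solutions. This has three consequences.
\begin{itemize}
\item The new error is given by a finite formula and is estimated by the product rule. We need no inverse divergence, Leray projector, Schauder estimate, oscillatory integral, mollification or flow map.
\item The energy needs no estimate, because the iteration preserves an exact integral identity.
\item The pressure never changes, and no distinction is made between the dimensions.
\end{itemize}
None of the results cited above is used in the proof.

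\medskip

It is also shown in \cite{CDS} that for $d=3$ the solutions can be made genuinely three-dimensional. We recover this statement as well, with an identity in \eqref{eq:isotropy} where \cite{CDS} has an error of size $\varepsilon$ (compare also the $h$-principle of \cite{DaSz}).

\begin{theorem}\label{thm:isotropic}
Given $\varepsilon>0$, the solution in Theorem~\ref{thm:main} can be chosen so that
\begin{equation}\label{eq:isotropy}
\int_{\T^d}(v\otimes v)(x,t)\,dx=\frac{e(t)}d\,\Id\qquad\mbox{for all }t\in[0,T]
\end{equation}
and
\begin{equation}\label{eq:weakly-small}
\sup_{t\in[0,T]}\|v(\cdot,t)\|_{H^{-1}(\T^d)}<\varepsilon .
\end{equation}
\end{theorem}

Suppose that the component of $v$ along some unit vector is a constant $c$. Then $(2\pi)^dc^2=e(t)/d$ by \eqref{eq:isotropy}, while $|c|\leq C\varepsilon$ by \eqref{eq:weakly-small}. This is impossible for small $\varepsilon$, so that $v$ does not come from a flow in fewer dimensions.

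\section{Setup and outline of the construction}

We fix $e$ as in Theorem~\ref{thm:main} and set $Q=\T^d\times[0,T]$. We write $\mathcal S^{d\times d}$ for the symmetric matrices with the Euclidean norm, and
\[
\|u\|_0=\sup_Q|u|,\qquad \|u\|_{-1}=\sup_{t\in[0,T]}\|u(\cdot,t)\|_{H^{-1}(\T^d)} .
\]
By a \emph{subsolution} we mean a pair of smooth maps $v\colon Q\to\R^d$, $R\colon Q\to\mathcal S^{d\times d}$ such that
\begin{equation}\label{eq:sub}
\partial_tv+\dv(v\otimes v+R)=0,\qquad \dv v=0,\qquad \int_{\T^d}(v\otimes v+R)\,dx=\frac{e(t)}d\,\Id .
\end{equation}
Both theorems follow by iterating the next statement.

\begin{proposition}\label{prop:stage}
There are a constant $M$ and an open set $K\subset\mathcal S^{d\times d}$ containing all positive multiples of $\Id$, both depending only on $d$, for which the following holds. If $(v,R)$ is a subsolution with $R(Q)\subset K$ and $\delta>0$, then there is a subsolution $(v',R')$ with $R'(Q)\subset K$ and
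\[
\|R'\|_0\leq\tfrac34\|R\|_0,\qquad \|v'-v\|_0\leq M\|R\|_0^{1/2},\qquad \|v'-v\|_{-1}\leq\delta .
\]
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:main}}\quad
The pair
\[
v^{(0)}=0,\qquad R^{(0)}=\frac{e(t)}{d(2\pi)^d}\,\Id
\]
is a subsolution, and $R^{(0)}$ takes values in $K$. Choose any numbers $\delta_n>0$ and obtain $(v^{(n+1)},R^{(n+1)})$ from $(v^{(n)},R^{(n)})$ by Proposition~\ref{prop:stage} with $\delta=\delta_n$. Then
\[
\|R^{(n)}\|_0\leq\left(\tfrac34\right)^n\|R^{(0)}\|_0,\qquad
\|v^{(n+1)}-v^{(n)}\|_0\leq M\left(\tfrac34\right)^{n/2}\|R^{(0)}\|_0^{1/2}.
\]
Hence $R^{(n)}\to0$ and $v^{(n)}\to v$ uniformly on $Q$, for some continuous $v$. In the limit, the two differential equations in \eqref{eq:sub} become \eqref{eq:Euler} with $p\equiv0$, in the sense of distributions. The integral identity becomes \eqref{eq:isotropy}, whose trace is $\int_{\T^d}|v|^2\,dx=e(t)$.
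\stopproof

\subsection{A single step}

Proposition~\ref{prop:stage} is proved by removing rank-one terms from $R$, one at a time.

\begin{lemma}[Step]\label{lem:step}
Let $(v,R)$ be a subsolution, $a\in C^\infty(Q)$, $\xi\in\Z^d\setminus\{0\}$ and $\sigma>0$. Then there is a subsolution $(v',R')$ with
\[
\|R'-(R-a^2\,\xi\otimes\xi)\|_0\leq\sigma,\qquad
\|v'-v\|_0\leq2|\xi|\,\|a\|_0+\sigma,\qquad
\|v'-v\|_{-1}\leq\sigma .
\]
\end{lemma}

We will take
\begin{equation}\label{eq:new}
v'=v+w,\qquad R'=R+S-(v\otimes w+w\otimes v+w\otimes w),
\end{equation}
with $w\colon Q\to\R^d$ and $S\colon Q\to\mathcal S^{d\times d}$ smooth. Since $v'\otimes v'+R'=v\otimes v+R+S$, the pair $(v',R')$ is a subsolution as soon as $(w,S)$ satisfies the linear conditions
\begin{equation}\label{eq:linear}
\partial_tw+\dv S=0,\qquad \dv w=0,\qquad \int_{\T^d}S\,dx=0 .
\end{equation}

\subsection{A potential for the linear system}

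Given constant vectors $\xi,\eta\in\R^d$, consider the spatial differential operators
\[
D=\eta\cdot\nabla,\qquad J_i=\xi_i\,(\eta\cdot\nabla)-\eta_i\,(\xi\cdot\nabla),\qquad i=1,\dots,d .
\]
The following formula is a special case of the potential in \cite[Section~3]{DS09}.

\begin{lemma}[Potential]\label{lem:potential}
For any smooth $\varphi\colon Q\to\R$ and $\Phi\colon Q\to\R^d$, set
\begin{equation}\label{eq:potential}
Y=D\Phi-(\partial_t\varphi+\dv\Phi)\,\eta,\qquad w_i=J_iD\varphi,\qquad S_{ij}=J_iY_j+J_jY_i .
\end{equation}
Then $S$ is symmetric and $(w,S)$ satisfies \eqref{eq:linear}.
\end{lemma}

\startproof
The operators have constant coefficients, so they commute. We have $\sum_j\partial_jJ_j=0$ and $\dv Y=-\partial_tD\varphi$. Therefore $\dv w=0$ and
\[
\sum_j\partial_jS_{ij}=J_i\dv Y=-\partial_tw_i .
\]
The symmetry of $S$ is evident, and its entries have zero integral because they are spatial derivatives of periodic functions.
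\stopproof

\subsection{The rank-one decomposition}

We also need an explicit form of the standard decomposition of matrices near the identity (cf.\ \cite{Nash} and \cite[Section~4]{DS17}).

\begin{lemma}[Decomposition]\label{lem:decomposition}
Let $N=d^2$. There are $\xi^1,\dots,\xi^N\in\Z^d\setminus\{0\}$ and linear functionals $L_1,\dots,L_N$ on $\mathcal S^{d\times d}$, with $L_k(\Id)>0$ for every $k$, such that
\[
A=\sum_{k=1}^NL_k(A)\,\xi^k\otimes\xi^k\qquad\mbox{for all }A\in\mathcal S^{d\times d}.
\]
\end{lemma}

\startproof
Let $\be_1,\dots,\be_d$ be the standard basis and $\tau=\tr A/(2d^2)$. Comparing entries, we find
\[
A=\sum_i\big(A_{ii}-2(d-1)\tau\big)\,\be_i\otimes\be_i
+\sum_{i<j}\sum_\pm\big(\tau\pm\tfrac12A_{ij}\big)\,(\be_i\pm\be_j)\otimes(\be_i\pm\be_j).
\]
For $A=\Id$ the coefficients are $\frac1d$ and $\frac1{2d}$.
\stopproof

\section{The maps $w$ and $S$}\label{sec:maps}

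Let $v$, $a$ and $\xi$ be as in Lemma~\ref{lem:step}. Since $d\geq2$, there is $\zeta\in\Z^d\setminus\{0\}$ orthogonal to $\xi$. We set $\eta=\zeta/|\zeta|$, so that
\begin{equation}\label{eq:orthogonal}
|\eta|=1,\qquad \xi\cdot\eta=0 .
\end{equation}
The construction depends on a number $\mu\geq1$ and on a frequency $\lambda$. The latter is a positive integer multiple of $|\zeta|$, so that $\lambda\eta\in\Z^d$.

\subsection{The amplitudes}

Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{l\in\Z}\chi(s-l)^2=1$ for all $s\in\R$. For instance, take $\beta\in C_c^\infty((-1,1))$ positive on $[-\frac12,\frac12]$ and divide it by $(\sum_l\beta(s-l)^2)^{1/2}$. For $l\in\Z$ define
\[
c_l=\frac l\mu-\|v\|_0-1,\qquad a_l=\sqrt2\,a\,\chi\big(\mu(\eta\cdot v-c_l)\big).
\]
The argument of $\chi$ is $s-l$, where $s=\mu(\eta\cdot v+\|v\|_0+1)$ is bounded and at least $1$. Thus $a_l\equiv0$ except for finitely many \emph{positive} integers $l$, to which all sums over $l$ are restricted from now on. At each point at most two of the $a_l$ are nonzero. Consequently
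\begin{equation}\label{eq:amplitudes}
\sum_la_l^2=2a^2,\qquad \sum_l|a_l|\leq2|a|,\qquad |\eta\cdot v-c_l|\leq\frac1\mu\quad\mbox{wherever }a_l\neq0 .
\end{equation}

\subsection{The waves}

We call a \emph{wave} any finite sum
\begin{equation}\label{eq:wave}
u=\sum_\nu b_\nu(x,t)\cos\big(\lambda(m_\nu\,\eta\cdot x-\omega_\nu t)\big),\qquad m_\nu\in\Z\setminus\{0\},\quad\omega_\nu\in\R,
\end{equation}
where the $b_\nu$ are smooth scalar or vector functions on $Q$, and $b_\nu,m_\nu,\omega_\nu$ do not depend on $\lambda$. To a wave, written in this form, we associate
\[
Iu=-\sum_\nu\frac{b_\nu(x,t)}{\lambda^2m_\nu^2}\cos\big(\lambda(m_\nu\,\eta\cdot x-\omega_\nu t)\big).
\]
Both $u$ and $Iu$ are periodic in $x$, because $\lambda\eta\in\Z^d$.

The leading term of $w$ will be $f\xi$, where $f$ is the wave
\[
f=\sum_la_l\cos\theta_l,\qquad \theta_l=\lambda\,l\,(\eta\cdot x-c_lt).
\]
By \eqref{eq:amplitudes} we have $|f|\leq2|a|$ and
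\[
f^2-a^2=\frac12\sum_la_l^2\cos2\theta_l+\sum_{l<m}a_la_m\big(\cos(\theta_m+\theta_l)+\cos(\theta_m-\theta_l)\big).
\]
The integers $2l$ and $m\pm l$ occurring here are nonzero, so $f^2-a^2$ is a wave. Hence so is
\[
Z=fv+\tfrac12(f^2-a^2)\,\xi .
\]
This vector field collects the interactions of $f\xi$ with $v$ and with itself:
\begin{equation}\label{eq:Z}
\xi\otimes Z+Z\otimes\xi=f\,(v\otimes\xi+\xi\otimes v)+f^2\,\xi\otimes\xi-a^2\,\xi\otimes\xi .
\end{equation}
We define $w$ and $S$ by \eqref{eq:potential}, with
\[
\varphi=If,\qquad \Phi=IZ,
\]
and then $(v',R')$ by \eqref{eq:new}. By Lemma~\ref{lem:potential}, $(v',R')$ is a subsolution for all admissible $\mu$ and $\lambda$.

\section{Estimates}

We denote by $O(\lambda^{-1})$ any function bounded on $Q$ by $C/\lambda$, where $C$ may depend on $v,a,\xi,\eta,\chi$ and $\mu$, but not on $\lambda$.

\begin{lemma}\label{lem:estimates}
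The maps of Section~\ref{sec:maps} satisfy $\|w\|_{-1}\leq C/\lambda$ and
\begin{align}
w&=f\xi+O(\lambda^{-1}),\label{eq:w}\\
R'&=R-a^2\,\xi\otimes\xi-h\,(\xi\otimes\eta+\eta\otimes\xi)+O(\lambda^{-1}),\label{eq:R}
\end{align}
where $h=\sum_l(\eta\cdot v-c_l)\,a_l\cos\theta_l$. Moreover, $|h|\leq2|a|/\mu$.
\end{lemma}

\startproof
The bound on $h$ is immediate from \eqref{eq:amplitudes}. The bound on $\|w\|_{-1}$ holds because $w_i=J_i(D\varphi)$ is a first spatial derivative of $D\varphi=O(\lambda^{-1})$.

Let $u$ be a wave. When $Iu$ is differentiated twice, every term in which a derivative falls on a coefficient $b_\nu$ is $O(\lambda^{-1})$. Thus
\[
\partial_i\partial_jIu=\eta_i\eta_j\,u+O(\lambda^{-1}),\qquad
\partial_i\partial_tIf=-\eta_i\sum_lc_la_l\cos\theta_l+O(\lambda^{-1}).
\]
By \eqref{eq:orthogonal} and the definition of $J_i$, it follows that
\[
J_i\partial_jIu=\xi_i\eta_j\,u+O(\lambda^{-1}),\qquad
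J_i\partial_tIf=-\xi_i\sum_lc_la_l\cos\theta_l+O(\lambda^{-1}).
\]
Taking $u=f$ gives $w_i=J_iD\varphi=\xi_if+O(\lambda^{-1})$, which is \eqref{eq:w}. Taking $u=Z$, and noting that $\eta\cdot Z=(\eta\cdot v)f$ because $\xi\cdot\eta=0$, we get
\[
J_iD\Phi_j=\xi_iZ_j+O(\lambda^{-1}),\qquad
J_i(\partial_t\varphi+\dv\Phi)=\xi_i\,h+O(\lambda^{-1}).
\]
Inserting these in \eqref{eq:potential} yields
\[
S=\xi\otimes Z+Z\otimes\xi-h\,(\xi\otimes\eta+\eta\otimes\xi)+O(\lambda^{-1}).
\]
On the other hand, \eqref{eq:w} and $|f|\leq2|a|$ imply
\[
v\otimes w+w\otimes v+w\otimes w=f\,(v\otimes\xi+\xi\otimes v)+f^2\,\xi\otimes\xi+O(\lambda^{-1}).
\]
We subtract the last two identities and use \eqref{eq:Z} and \eqref{eq:new} to obtain \eqref{eq:R}.
\stopproof

\section{Conclusions}

\subsection{Proof of Lemma~\ref{lem:step}}

By Lemma~\ref{lem:estimates}, the subsolution $(v',R')$ of Section~\ref{sec:maps} satisfies
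\begin{gather*}
\|R'-(R-a^2\,\xi\otimes\xi)\|_0\leq\frac{4|\xi|\,\|a\|_0}\mu+\frac C\lambda,\\
\|v'-v\|_0\leq2|\xi|\,\|a\|_0+\frac C\lambda,\qquad \|v'-v\|_{-1}\leq\frac C\lambda,
\end{gather*}
where $C$ depends on $\mu$ but not on $\lambda$. First fix $\mu$ so that $4|\xi|\,\|a\|_0/\mu\leq\sigma/2$, and then $\lambda$ so that $C/\lambda\leq\sigma/2$.
\stopproof

\subsection{Proof of Proposition~\ref{prop:stage}}

With the notation of Lemma~\ref{lem:decomposition}, let
\[
K=\{A\in\mathcal S^{d\times d}:\ L_k(A)>0\mbox{ for }k=1,\dots,N\}.
\]
This set is open and invariant under multiplication by positive numbers. It contains $\Id$ but not $0$. If $R(Q)\subset K$, the functions $\gamma_k=(L_k(R)/2)^{1/2}$ are smooth on $Q$, and
\[
\sum_{k=1}^N\gamma_k^2\,\xi^k\otimes\xi^k=\tfrac12R,\qquad
2\sum_{k=1}^N|\xi^k|\,\|\gamma_k\|_0\leq M_0\|R\|_0^{1/2},
\]
with $M_0$ depending only on $d$. Keeping these functions fixed, we apply Lemma~\ref{lem:step} with $(a,\xi)=(\gamma_k,\xi^k)$ for $k=1,\dots,N$ in turn. We start from $(v,R)$, use at each step the subsolution produced by the previous one, and take the same $\sigma$ throughout. The outcome is a subsolution $(v',R')$ with
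\[
\|R'-\tfrac12R\|_0\leq N\sigma,\qquad
\|v'-v\|_0\leq M_0\|R\|_0^{1/2}+N\sigma,\qquad
\|v'-v\|_{-1}\leq N\sigma .
\]
The compact set $\frac12R(Q)\subset K$ lies at a distance $r>0$ from the complement of $K$. Any $\sigma>0$ with
\[
N\sigma<\min\big\{r,\ \tfrac14\|R\|_0,\ \|R\|_0^{1/2},\ \delta\big\}
\]
therefore gives all the assertions of the proposition, with $M=M_0+1$.
\stopproof

\subsection{Proof of Theorem~\ref{thm:isotropic}}

The identity \eqref{eq:isotropy} was obtained in the proof of Theorem~\ref{thm:main}. If in that proof we choose $\delta_n=2^{-n-2}\varepsilon$, then
\[
\|v\|_{-1}\leq\sum_{n=0}^\infty\|v^{(n+1)}-v^{(n)}\|_{-1}\leq\frac\varepsilon2,
\]
which gives \eqref{eq:weakly-small}.
\stopproof

\end{document}
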